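\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Cof}{\mathbb{N}_{\mathrm{cof}}^{\mathbb{N}}}
\newcommand{\Hilbert}{[0,1]^{\mathbb{N}}}
\newcommand{\Nb}{\operatorname{Nb}}

\title{Splitting Metric Spaces with Finitely Many Mindchanges:\\
Every continuous degree is graph-cototal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hilbert cube is shown to be the union of two sets that both embed computably into the countable power of the cofinite topology on $\N$. Hence every continuous enumeration degree is graph-cototal. This answers a question of Andrews, Ganchev, Kuyper, Lempp, Miller, Soskova and Soskova, as well as its topological version due to Kihara, Ng and Pauly. The proof is phrased in terms of the finite mindchange endofunctor. Neither the number of pieces nor their Borel class can be lowered.
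\end{abstract}

\section{Introduction}
The \emph{co-graph} of a sequence $g \in \N^\N$ is the set of all pairs $(n,k)$ with $g(n) \neq k$. Does every point of a computable metric space, say a continuous function or a sequence of reals, carry exactly the same information as some co-graph? In the language of enumeration degrees, this asks whether every \emph{continuous} degree is \emph{graph-cototal}. The question was raised by \name{Andrews}, \name{Ganchev}, \name{Kuyper}, \name{Lempp}, \name{Miller}, \name{Soskova} and \name{Soskova} \cite{cototal}. \name{Kihara}, \name{Ng} and \name{Pauly} \cite{knp} list it as an open problem together with a topological version: Is the Hilbert cube a countable union of subspaces that embed into $\Cof$, the countable power of the cofinite topology? We answer both questions affirmatively, and two subspaces turn out to be enough.

\begin{theorem}
\label{theo:main}
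Every computable metric space, in particular the Hilbert cube, is the union of two $\Pi^0_3$-sets that embed computably into $\Cof$. Consequently, every continuous degree is graph-cototal.
\end{theorem}

The closest earlier result is that continuous degrees are \emph{cototal} \cite{cototal}. This is a strictly weaker property, as the same article constructs a cototal degree that is not graph-cototal. Topologically, cototality corresponds to writing open sets as countable unions of closed sets \cite{knp}, whereas a co-graph requires those closed sets to be \emph{pairwise disjoint}. By a theorem of \name{Sierpi\'nski} \cite{sierpinski}, disjointness cannot be achieved on all of $[0,1]$. Nor can we reduce to the easy zero-dimensional case, since the Hilbert cube is not a countable union of zero-dimensional sets.

Our proof is phrased in the language of the synthetic descriptive set theory of \name{Pauly} and \name{de Brecht} \cite{synthetic}. There, $\Delta^0_2$-information about a point is treated as an ordinary continuous map, whose codomain has been modified by the finite mindchange endofunctor $^\nabla$. Such maps can be combined into tuples just as continuous maps can. We use this as follows. On a metric space, a $^\nabla$-continuous map into $\N$ is constant on the members of a closed cover that consists of two disjoint families. Whether a point is covered by the first family, or by the second, is again $^\nabla$-continuous information. It can therefore be attached to the map before the construction is repeated. Every point is covered infinitely often by the first family or infinitely often by the second, and this alternative is the desired splitting.

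We first recall the necessary background. Section \ref{sec:core} then proves the splitting theorem for represented spaces in general, and links it to $\Cof$. Section \ref{sec:examples} turns to concrete spaces. It contains the proof of Theorem \ref{theo:main}, a characterization of the graph-cototal degrees, the two optimality results, and a version for arbitrary metrizable spaces.

\subsection{Represented spaces and finite mindchanges}
We use the notation of \cite{pauly,synthetic}. The points of a represented space $\X$ are given by names in $\N^\N$. We write $\mathcal{C}(\X,\mathbf{Y})$ for the represented space of continuous maps. The open sets form the space $\mathcal{O}(\X) = \mathcal{C}(\X,\mathbb{S})$, where $\mathbb{S}$ is Sierpi\'nski space, and a closed set is given by a name of its complement. To say that \emph{from $a$ we can compute some $b$} means that a single algorithm turns every name of $a$ into a name of a suitable $b$. Different names of $a$ may lead to different $b$.

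The endofunctor $^\nabla$ permits a name to be revised finitely often \cite{ziegler,debrecht,synthetic}. We only need it for $\N$ and $\mathbb{S}$. Up to computable isomorphism, a name of $n \in \N^\nabla$ is a sequence of \emph{guesses} that is eventually constant with value $n$, and $\mathbb{S}^\nabla$ is the subspace $\{0,1\}$ of $\N^\nabla$. Thus an element of $\mathcal{O}^\nabla(\X) = \mathcal{C}(\X,\mathbb{S}^\nabla)$, a \emph{$^\nabla$-open set} $E$, is given by its characteristic function $\chi_E \in \mathcal{C}(\X,\N^\nabla)$. Let $\langle\,\cdot\,\rangle : \N^m \to \N$ denote a computable bijection.

\begin{fact}
\label{fact:nabla}
For every represented space $\X$ the following are computable:
\begin{enumerate}
\item the inclusion $\mathcal{O}(\X) \to \mathcal{O}^\nabla(\X)$,
\item the Boolean operations on $\mathcal{O}^\nabla(\X)$,
\item $(f_1,\ldots,f_m) \mapsto \langle f_1,\ldots,f_m\rangle : \mathcal{C}(\X,\N^\nabla)^m \to \mathcal{C}(\X,\N^\nabla)$.
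\end{enumerate}
\begin{proof}
For (1), guess $0$ until membership is confirmed, and $1$ afterwards. Items (2) and (3) hold because $^\nabla$ is a computable endofunctor preserving binary products. Concretely, one applies the operation to the current guesses.
\end{proof}
\end{fact}

An \emph{effective countably based space} is a $T_0$-space with a numbered subbase $(B_n)_{n \in \N}$. Let $\Nb(x) = \{n \mid x \in B_n\}$. A name of $x$ is any $p$ with $\{n \mid n+1 \in \operatorname{range}(p)\} = \Nb(x)$. For a finite sequence $\sigma$ put
\[ B_\sigma = \bigcap \{B_n \mid n+1 \in \operatorname{range}(\sigma)\}, \]
the empty intersection being the whole space. So $x \in B_\sigma$ iff $\sigma$ extends to a name of $x$. Names of an open set $U$ can be translated to and from enumerations of sets $B_\sigma$ with union $U$. A computable metric space is an effective countably based space via its basic balls, which have rational radii and centres in the distinguished dense sequence. This representation is equivalent to the Cauchy representation.

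\subsection{Enumeration degrees of points}
For $A,B \subseteq \N$ we write $A \leq_e B$ if there is a c.e.~set $W$ of pairs $(n,D)$, with $D$ finite, such that $A = \{n \mid \exists D \subseteq B \ (n,D) \in W\}$. The \emph{degree} of a point $x$ in an effective countably based space is the enumeration degree of $\Nb(x)$, cf.~\cite{kiharapauly,knp}.

The degrees of points in $\N^\N$ are called \emph{total}, and those of points in computable metric spaces \emph{continuous}. \name{Miller} \cite{miller} introduced the latter and proved that some of them are not total. A degree is \emph{cototal} if it contains a set $A$ with $A \leq_e \N \setminus A$. It is \emph{graph-cototal} if it contains a co-graph, a notion studied by \name{Solon} \cite{solon} and named in \cite{cototal}.

The space $\Cof$ has the underlying set $\N^\N$ and the subbase $B_{\langle n,k\rangle} = \{g \mid g(n) \neq k\}$. Here $\Nb(g)$ is the co-graph of $g$, so the graph-cototal degrees are the degrees of points in $\Cof$. A \emph{computable embedding} is a computable injection whose inverse is computable on the image. Computable embeddings are topological embeddings, and they preserve the degrees of points.

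\section{Core concepts: layers and splittings}
\label{sec:core}
A $^\nabla$-continuous map into $\N$ need not be constant on the members of any countable partition into closed sets. We shall see that finitely many families of disjoint closed sets are a sufficient substitute, provided that we keep track of the points each family covers.

\subsection{Layered spaces}
\begin{definition}
A \emph{layer} for $f \in \mathcal{C}(\X,\N^\nabla)$ consists of
\begin{enumerate}
\item a sequence $(C_k)_{k \in \N}$ of pairwise disjoint, possibly empty, closed subsets of $\X$,
\item a sequence $(v_k)_{k \in \N}$ of natural numbers such that $f(x) = v_k$ for all $x \in C_k$,
\item the \emph{support} $E = \bigcup_k C_k$, given as an element of $\mathcal{O}^\nabla(\X)$.
\end{enumerate}
For $r \geq 1$, we call $\X$ \emph{$r$-layered} if from any $f \in \mathcal{C}(\X,\N^\nabla)$ we can compute $r$ layers for $f$ whose supports cover $\X$.
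\end{definition}

Given a sequence of maps on an $r$-layered space, the layer containing a point will in general vary from map to map. The next theorem removes this dependence. By a $\Pi^0_3$-set we mean a set $\bigcap_n \bigcup_m A_{n,m}$ for a computable family of closed sets $A_{n,m}$.

\begin{theorem}[Splitting Theorem]
\label{theo:splitting}
Let $\X$ be $r$-layered, and let $(f_n)_{n \in \N}$ be a computable sequence in $\mathcal{C}(\X,\N^\nabla)$. Then there are $\Pi^0_3$-sets $X_0,\ldots,X_{r-1}$ covering $\X$, a computable family of closed sets $P^{b,n}_i \subseteq \X$, and a computable family of numbers $u^{b,n}_i$, such that for all $b < r$ and $n \in \N$:
\begin{enumerate}
\item the sets $P^{b,n}_i$, $i \in \N$, are pairwise disjoint and cover $X_b$,
\item $f_n(x) = u^{b,n}_i$ for all $i$ and all $x \in P^{b,n}_i$.
\end{enumerate}
\begin{proof}
We compute names of maps $F_N \in \mathcal{C}(\X,\N^\nabla)$ by recursion, starting with $F_0 = f_0$. Given $F_N$, compute $r$ layers for it whose supports cover $\X$. For $b < r$, write $C^{N,b}_k$, $v^{N,b}_k$ and $E^{N,b}$ for the closed sets, the values and the support of the $b$-th layer. Using Fact \ref{fact:nabla} (3), put
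\[ F_{N+1} = \langle F_N,\ f_{N+1},\ \chi_{E^{N,0}},\ \ldots,\ \chi_{E^{N,r-1}} \rangle . \]
By undoing the tupling, we can read off from $N$ and $F_N(x)$ the value $f_n(x)$ for every $n \leq N$, and the value $\chi_{E^{M,b}}(x)$ for every $M < N$ and $b < r$. The same decoding can be applied to any number $v$ in place of $F_N(x)$. We refer to the results as the \emph{entries} of $v$ at stage $N$.

Define
\[ X_b = \{x \mid x \in E^{N,b} \text{ for infinitely many } N\} = \bigcap_{n} \ \bigcup_{N \geq n} \ \bigcup_k \ C^{N,b}_k . \]
These are $\Pi^0_3$-sets. For every $N$, each point lies in one of the $r$ sets $E^{N,b}$. By the pigeonhole principle, the $X_b$ cover $\X$.

Now fix $b$ and $n$. Call a pair $(N,k)$ \emph{selected} if $N \geq n$ and, for every $M$ with $n \leq M < N$, the entry of $v^{N,b}_k$ at stage $N$ for $\chi_{E^{M,b}}$ is $0$. This is decidable, uniformly in $b$ and $n$. If $(N,k)$ is selected, let $P^{b,n}_{\langle N,k\rangle} = C^{N,b}_k$, and let $u^{b,n}_{\langle N,k\rangle}$ be the entry of $v^{N,b}_k$ at stage $N$ for $f_n$. Otherwise let the set be empty and the number be $0$. Since $F_N$ has the value $v^{N,b}_k$ on $C^{N,b}_k$, claim (2) holds.

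For the same reason, whenever $x \in C^{N,b}_k$ we have
\begin{equation}
\label{eq:first}
(N,k) \text{ is selected} \iff N = \min \{M \geq n \mid x \in E^{M,b}\}.
\end{equation}
Suppose that $x \in P^{b,n}_{\langle N,k\rangle}$. By (\ref{eq:first}), $x$ determines $N$. It then determines $k$, because the sets of a single layer are pairwise disjoint. This proves disjointness. Finally, for $x \in X_b$ the minimum $N$ in (\ref{eq:first}) exists, and $x \in C^{N,b}_k$ for some $k$. The pair $(N,k)$ is selected, so $x \in P^{b,n}_{\langle N,k\rangle}$.
\end{proof}
\end{theorem}

\subsection{A criterion for countably based spaces}
To verify that a countably based space is layered, it suffices to decompose its open sets. The first step is a version of the locking sequence lemma of \name{Blum} and \name{Blum} \cite{blum}. For related statements about $^\nabla$-continuous maps see \cite{debrecht,synthetic}.

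\begin{lemma}
\label{lemma:locking}
Let $\X$ be an effective countably based space. From $f \in \mathcal{C}(\X,\N^\nabla)$ we can compute open sets $V_\sigma$ and numbers $\gamma(\sigma)$, indexed by the finite sequences, such that the sets $B_\sigma \setminus V_\sigma$ cover $\X$ and $f$ has the value $\gamma(\sigma)$ on $B_\sigma \setminus V_\sigma$.
\begin{proof}
Run the given realizer of $f$ for $|\sigma|$ steps on the input $\sigma$. Let $\gamma(\sigma)$ be the last guess written, or $0$ if there is none. If $p$ is a name of $x$, then $\gamma(\sigma) = f(x)$ for all sufficiently long prefixes $\sigma$ of $p$. Put
\[ V_\sigma = \bigcup \{B_\tau \mid \tau \text{ extends } \sigma \text{ and } \gamma(\tau) \neq \gamma(\sigma)\}. \]
If $x \in B_\sigma \setminus V_\sigma$, extend $\sigma$ to a name of $x$. Along this name $\gamma$ is constant from $\sigma$ onwards, so $f(x) = \gamma(\sigma)$.

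Assume that some $x$ lies in none of the sets $B_\sigma \setminus V_\sigma$. Then every $\sigma$ with $x \in B_\sigma$ has an extension $\tau$ with $x \in B_\tau$ and $\gamma(\tau) \neq \gamma(\sigma)$. Starting from the empty sequence, alternate between taking such an extension and appending the next symbol of a fixed name of $x$. The result is a name of $x$ along which $\gamma$ changes infinitely often, a contradiction.
\end{proof}
\end{lemma}

\begin{proposition}
\label{prop:criterion}
Let $\X$ be an effective countably based space. Suppose that from $U \in \mathcal{O}(\X)$ we can compute, for each $b < r$, a sequence $(S^b_l(U))_{l \in \N}$ of pairwise disjoint closed sets together with its union $S^b(U) \in \mathcal{O}^\nabla(\X)$, in such a way that $U = \bigcup_{b<r} S^b(U)$. Then $\X$ is $r$-layered.
\begin{proof}
Given $f$, apply Lemma \ref{lemma:locking}. The closed sets $S^b_l(B_\sigma) \setminus V_\sigma$ cover $\X$. Listing them, we obtain a closed cover $(A_j)_{j \in \N}$ and numbers $w_j$ such that $f$ has the value $w_j$ on $A_j$.

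Let $W_j = \X \setminus \bigcup_{i<j} A_i$, and let $j(x)$ be the least $j$ with $x \in A_j$. The sets $A_j \cap W_j = \{x \mid j(x) = j\}$ partition $\X$. The $b$-th layer shall consist of the closed sets
\[ C^b_{\langle j,l\rangle} = A_j \cap S^b_l(W_j), \]
with the values $w_j$. Sets with different $j$ are disjoint because $C^b_{\langle j,l\rangle} \subseteq A_j \cap W_j$. Sets with equal $j$ and different $l$ are disjoint by assumption. The support is
\[ E^b = \{x \mid x \in S^b(W_{j(x)})\}. \]
Since $x \in W_{j(x)}$ for every $x$, the supports cover $\X$.

It remains to compute $E^b \in \mathcal{O}^\nabla(\X)$. Given a name of $x$, let $j_s$ be the least $j \leq s$ for which $x \notin A_j$ is not confirmed within $s$ steps, or $j_s = s$ if there is no such $j$. Then $j_s = j(x)$ for all large $s$. As our $s$-th guess we output the $s$-th guess for membership of $x$ in $S^b(W_{j_s})$. These guesses are eventually constant and correct.
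\end{proof}
\end{proposition}

\subsection{Embeddings into $\Cof$}
\begin{proposition}
\label{prop:cograph}
Let $\X$ be $r$-layered, and let $(U_n)_{n \in \N}$ be a computable sequence of open sets. Then there are $\Pi^0_3$-sets $X_0,\ldots,X_{r-1}$ covering $\X$ and computable maps $g_b : X_b \to \Cof$ such that for all $x \in X_b$ and $n \in \N$:
\[ x \in U_n \iff g_b(x)(n) \neq 0 . \]
\begin{proof}
Apply Theorem \ref{theo:splitting} to $f_n = \chi_{U_n}$, which is possible by Fact \ref{fact:nabla} (1). Fix $b$. Let $Z^n_0 = \X \setminus U_n$. Let $Z^n_{i+1} = P^{b,n}_i$ if $u^{b,n}_i = 1$, and $Z^n_{i+1} = \emptyset$ otherwise. The sets $Z^n_{i+1}$ are pairwise disjoint, are contained in $U_n$, and cover $U_n \cap X_b$. So for $x \in X_b$ we may define $g_b(x)(n)$ to be the unique $k$ with $x \in Z^n_k$, and the displayed equivalence holds.

We have $g_b(x)(n) \neq k$ iff $x \notin Z^n_k$, and the sets $\X \setminus Z^n_k$ form a computable family of open sets. Hence the co-graph of $g_b(x)$ can be enumerated from any name of $x$.
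\end{proof}
\end{proposition}

\begin{corollary}
\label{corr:embedding}
An $r$-layered effective countably based space is the union of $r$ many $\Pi^0_3$-sets that embed computably into $\Cof$. All of its points have graph-cototal degree.
\begin{proof}
Take $U_n = B_n$ in Proposition \ref{prop:cograph}, and let $x \in X_b$. Then $n \in \Nb(x)$ iff $\langle n,0\rangle \in \Nb(g_b(x))$. So $g_b$ is injective with computable inverse, and $\Nb(x) \leq_e \Nb(g_b(x))$. For the converse reduction, write each $\X \setminus Z^n_k$ as a c.e.~union of sets $B_\sigma$, uniformly in $n$ and $k$.
\end{proof}
\end{corollary}

\section{Examples and applications}
\label{sec:examples}

\subsection{Computable metric spaces}
The only geometric ingredient is the familiar division of an open set into shells that accumulate at its boundary. Shells of equal parity do not meet.

\begin{proposition}
\label{prop:metric}
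Every computable metric space is $2$-layered.
\begin{proof}
We verify the hypothesis of Proposition \ref{prop:criterion}. Given an open set $U$, write it as a union of balls with centres $a_i$ and rational radii $q_i \geq 0$, where radius $0$ yields the empty set. The function
\[ h(x) = \sum_{i \in \N} 2^{-i-2} \min\{1, \max\{0, q_i - d(x,a_i)\}\} \]
is computable from the name of $U$. It takes values in $[0,\frac12]$, and $U = \{x \mid h(x) > 0\}$. For $m \in \N$ define the closed \emph{shell} and the open \emph{gap}
\[ R_m = \{x \mid 2^{-m-1} \leq h(x) \leq 2^{-m}\}, \qquad G_m = \{x \mid 2^{-m-1} < h(x) < 2^{-m}\}. \]
The shells have union $U$, and $R_m \cap R_{m'} = \emptyset$ if $|m - m'| \geq 2$. For $b \in \{0,1\}$ let $S^b_l(U) = R_{2l+b}$.

Consider $x \in U$. If $h(x)$ is a power of $2$, then $h(x) \leq \frac12$ implies that $x$ lies in two consecutive shells, and $x$ lies in no gap. Otherwise $x$ lies in exactly one shell $R_m$ and in exactly one gap, namely $G_m$. Therefore
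\begin{equation}
\label{eq:gaps}
S^b(U) = U \setminus \bigcup_{l \in \N} G_{2l+1-b} .
\end{equation}
This is a difference of two open sets computed from the name of $U$. By Fact \ref{fact:nabla} (1) and (2), we obtain it as an element of $\mathcal{O}^\nabla(\X)$.
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Combine Proposition \ref{prop:metric} with Corollary \ref{corr:embedding}.
\end{proof}

The four classes of degrees from the introduction are thus linearly ordered. Recall that a non-zero degree is \emph{quasi-minimal} if it bounds no non-zero total degree.

\begin{corollary}
$\text{total} \subsetneq \text{continuous} \subsetneq \text{graph-cototal} \subsetneq \text{cototal}$.
\begin{proof}
The first and the last strict inclusion are proved in \cite{miller} and \cite{cototal}, respectively. The middle inclusion is Theorem \ref{theo:main}. It is strict by three known facts: every $\Sigma^0_2$-set has graph-cototal degree \cite{cototal}; every $1$-generic set, in particular a $\Delta^0_2$ one, has quasi-minimal degree \cite{copestake}; and no continuous degree is quasi-minimal \cite{miller}.
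\end{proof}
\end{corollary}

We can also prescribe the Turing degree of the sequence whose co-graph represents a point. Let $(U_e)_{e \in \N}$ be the standard listing of all computable open sets. The \emph{jump} of $x$ is $J(x) = \{e \mid x \in U_e\}$, cf.~\cite{gkn}.

\begin{corollary}
For every point $x$ of a computable metric space there is some $g \in \N^\N$ with $g \equiv_T J(x)$ whose co-graph has the same enumeration degree as $x$.
\begin{proof}
Apply Proposition \ref{prop:cograph} to $(U_e)_{e \in \N}$, choose $b$ with $x \in X_b$, and let $g = g_b(x)$. Indices of the $B_n$ in this listing can be computed from $n$. So the proof of Corollary \ref{corr:embedding} shows that $\Nb(g) \equiv_e \Nb(x)$. We have $J(x) = \{e \mid g(e) \neq 0\} \leq_T g$. Conversely, $J(x)$ decides whether $x \in Z^n_k$, uniformly in $n$ and $k$, and so it computes $g$.
\end{proof}
\end{corollary}

\subsection{A characterization of the graph-cototal degrees}
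Corollary \ref{corr:embedding} has a converse, because the target space is itself layered.

\begin{proposition}
$\Cof$ is $1$-layered.
\begin{proof}
For a finite sequence $\tau$, the cylinder $[\tau] = \{g \mid g \text{ extends } \tau\}$ is closed, with complement $\bigcup_{n < |\tau|} B_{\langle n,\tau(n)\rangle}$. Let an open set $U$ be given by an enumeration of sets $B_\sigma$. Each $B_\sigma$ is defined by finitely many conditions $g(n) \neq k$. Call $\tau$ \emph{sufficient} if, for some $B_\sigma$ enumerated within $|\tau|$ steps, all of these conditions have $n < |\tau|$ and are satisfied by $\tau$. This property is decidable, and $g \in U$ iff some prefix of $g$ is sufficient. Hence the cylinders of the minimal sufficient sequences are pairwise disjoint closed sets with union $U$. As $U$ is $^\nabla$-open, Proposition \ref{prop:criterion} applies with $r = 1$.
\end{proof}
\end{proposition}

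\begin{corollary}
An enumeration degree is graph-cototal iff it is the degree of a point in an effective countably based space that is $r$-layered for some $r \in \N$.
\end{corollary}

\subsection{Optimality}
A \emph{continuum} is a non-empty compact connected metrizable space. A metrizable space is \emph{punctiform} if every continuum in it is a singleton. \name{Sierpi\'nski}'s theorem \cite{sierpinski} says that if a continuum is the union of countably many pairwise disjoint closed sets, then only one of them is non-empty.

\begin{proposition}
\label{prop:punctiform}
A metrizable space that embeds into $\Cof$ is punctiform. In particular, the number of pieces in Theorem \ref{theo:main} cannot be lowered for $[0,1]$ or for the Hilbert cube.
\begin{proof}
The fibres of each coordinate of the embedding form a countable partition into closed sets. So on any continuum all coordinates are constant.
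\end{proof}
\end{proposition}

Next we show that the class $\Pi^0_3$ cannot be replaced by $\Sigma^0_3$, even if countably many pieces and arbitrary oracles are allowed. The argument is a variant of the one used by \name{Pol} \cite{pol}, and we claim no novelty for it.

A \emph{separator} between disjoint closed sets $A,B$ is a closed set whose complement is the union of two disjoint open sets containing $A$ and $B$, respectively. A sequence $(A_n,B_n)_{n \in \N}$ of such pairs is \emph{essential} if $\bigcap_n L_n \neq \emptyset$ for every choice of separators $L_n$ between $A_n$ and $B_n$. A compact metrizable space is \emph{strongly infinite-dimensional} if it has an essential sequence. Such a space is non-empty. We need three standard facts \cite{dimension}:
\begin{enumerate}
\item[(a)] The Hilbert cube is strongly infinite-dimensional.
\item[(b)] Let $Z$ be metrizable, $F \subseteq Z$ closed, and $A,B \subseteq Z$ disjoint and closed. For every separator $L$ in $F$ between $A \cap F$ and $B \cap F$, there is a separator $L'$ in $Z$ between $A$ and $B$ with $L' \cap F \subseteq L$.
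\item[(c)] In a punctiform compact metrizable space, $\emptyset$ is a separator between any two disjoint closed sets.
\end{enumerate}

\begin{proposition}
The Hilbert cube is not a countable union of $G_{\delta\sigma}$-sets that embed into $\Cof$.
\begin{proof}
We first claim: If $Z$ is compact and strongly infinite-dimensional, and $P \subseteq Z$ is a punctiform $G_\delta$-set, then $Z \setminus P$ contains a strongly infinite-dimensional compact set.

Write $Z \setminus P = \bigcup_j F_j$ with each $F_j$ compact, and assume that no $F_j$ is strongly infinite-dimensional. Index an essential sequence of $Z$ as one pair $(A,B)$ together with pairs $(A_{j,n},B_{j,n})$ for $j,n \in \N$. For fixed $j$, the traces of the $(A_{j,n},B_{j,n})$ on $F_j$ are not essential. By (b), there are separators $L_{j,n}$ in $Z$ between $A_{j,n}$ and $B_{j,n}$ with $F_j \cap \bigcap_n L_{j,n} = \emptyset$. Then $Y = \bigcap_{j,n} L_{j,n}$ is a compact subset of $P$. By (c) and (b), some separator in $Z$ between $A$ and $B$ misses $Y$. This contradicts essentiality, and proves the claim.

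If the proposition failed, then by Proposition \ref{prop:punctiform} we could write $\Hilbert = \bigcup_m P_m$ with each $P_m$ a punctiform $G_\delta$-set. By (a) and the claim, there are strongly infinite-dimensional compact sets $\Hilbert = Z_0 \supseteq Z_1 \supseteq \ldots$ with $Z_{m+1} \cap P_m = \emptyset$. Their intersection is non-empty and misses every $P_m$, a contradiction.
\end{proof}
\end{proposition}

\subsection{Arbitrary metrizable spaces}
Once effectivity is dropped, separability can be dropped as well. Moreover, a single splitting serves all $F_\sigma$-sets simultaneously.

\begin{theorem}
\label{theo:metrizable}
Every metrizable space $X$ is the union of two $F_{\sigma\delta}$-sets $X_0,X_1$ with the following property. For each $F_\sigma$-set $F \subseteq X$ and each $b \in \{0,1\}$, there are countably many pairwise disjoint closed subsets of $X$ that are contained in $F$ and cover $F \cap X_b$.
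\begin{proof}
Let $\mathcal{F}$ be the class of maps $X \to \N$ with $F_\sigma$-fibres. It contains the characteristic functions of open sets and is closed under tupling. Each $f \in \mathcal{F}$ is constant on the members of some closed cover $(A_j)_{j \in \N}$. For an open set $U$, form shells and gaps as in Proposition \ref{prop:metric}, using $h(x) = \min\{\frac12, d(x, X \setminus U)\}$, or $h = \frac12$ if $U = X$. As in Proposition \ref{prop:criterion}, the sets $A_j \cap S^b_l(W_j)$ form two families of pairwise disjoint closed sets on which $f$ is constant, and their unions $E^0$ and $E^1$ cover $X$. By (\ref{eq:gaps}), the complement
\[ X \setminus E^b = \bigcup_j A_j \cap \bigl(W_j \setminus S^b(W_j)\bigr) \]
is an $F_\sigma$-set, so $\chi_{E^b} \in \mathcal{F}$. Apart from its computability claims, the proof of Theorem \ref{theo:splitting} uses nothing else. It therefore applies to any sequence in $\mathcal{F}$, with $r = 2$.

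Every metrizable space has a base $\bigcup_n \mathcal{B}_n$ in which each $\mathcal{B}_n$ consists of pairwise disjoint open sets \cite[Section 4.4]{general}. Let $U_n = \bigcup \mathcal{B}_n$ and $f_n = \langle \chi_{U_0},\ldots,\chi_{U_n}\rangle$. We obtain $X_0$, $X_1$ and closed sets $P^{b,n}_i$ as in Theorem \ref{theo:splitting}. For $m \leq n$, each $P^{b,n}_i$ is either contained in $U_m$ or disjoint from it.

First let $F$ be open, and let $O_m$ be the union of the members of $\mathcal{B}_m$ contained in $F$. Then $F = \bigcup_m O_m$, and $O_m$ is relatively clopen in $U_m$. So $O_m \cap P^{b,n}_i$ is relatively clopen in $P^{b,n}_i$ for $m \leq n$. Hence the sets
\[ \bigl(P^{b,n}_i \cap O_n\bigr) \setminus \bigcup_{m<n} O_m \qquad (n,i \in \N) \]
are closed in $X$. They are pairwise disjoint, are contained in $F$, and cover $F \cap X_b$.

In general, write $F = \bigcup_j K_j$ with each $K_j$ closed. For every $j$, apply the previous case to the open set $X \setminus \bigcup_{i<j} K_i$, and intersect the resulting closed sets with $K_j$.
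\end{proof}
\end{theorem}

The theorem of \name{Jayne} and \name{Rogers} \cite{jaynerogers} states that a $\Delta^0_2$-measurable map from a Polish space to a separable metrizable space is continuous on each member of some countable closed cover. On either half of the space, these closed sets can now be made disjoint.

\begin{corollary}
Every Polish space is the union of two sets $X_0,X_1$ such that, for every $\Delta^0_2$-measurable map $f$ from it to a separable metrizable space, each $X_b$ is covered by countably many pairwise disjoint closed sets on which $f$ is continuous.
\begin{proof}
Take $X_0,X_1$ from Theorem \ref{theo:metrizable}. Given a closed cover $(K_j)_{j \in \N}$ with each $f|_{K_j}$ continuous, apply the theorem to each of the sets $K_j \setminus \bigcup_{i<j} K_i$.
\end{proof}
\end{corollary}

\section{Concluding remarks}
The number of layers has to be finite for the pigeonhole step in Theorem \ref{theo:splitting}, and this restriction is not an artefact of the proof. In an effective countably based space whose open sets are uniformly $F_\sigma$, Lemma \ref{lemma:locking} yields countably many layers, each consisting of a single closed set. Every cototal degree occurs in such a space \cite{knp}, and some cototal degrees are not graph-cototal \cite{cototal}. The difference between the two classes is therefore the difference between finitely and countably many layers.

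We leave two questions open. First, we know of no $r$-layered countably based space that needs more than two pieces, so it is unclear whether the bound in Corollary \ref{corr:embedding} is attained for $r \geq 3$. Second, one may ask how much separation the target space can have. Is there a countable, countably based Hausdorff space $Y$ such that the Hilbert cube is a countable union of subspaces embedding into $Y^\N$? No regular $Y$ can work, since $Y^\N$ would then be zero-dimensional.

\begin{thebibliography}{99}
\bibitem{cototal} U.~Andrews, H.~A.~Ganchev, R.~Kuyper, S.~Lempp, J.~S.~Miller, A.~A.~Soskova \& M.~I.~Soskova (2019): \emph{On cototality and the skip operator in the enumeration degrees}. Transactions of the AMS 372, pp.~1631--1670.

\bibitem{blum} L.~Blum \& M.~Blum (1975): \emph{Toward a mathematical theory of inductive inference}. Information and Control 28, pp.~125--155.

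\bibitem{debrecht} M.~de Brecht (2014): \emph{Levels of discontinuity, limit-computability, and jump operators}. In: Logic, Computation, Hierarchies, de Gruyter.

\bibitem{copestake} K.~Copestake (1988): \emph{1-genericity in the enumeration degrees}. Journal of Symbolic Logic 53, pp.~878--887.

\bibitem{general} R.~Engelking (1989): \emph{General Topology}. Heldermann.

\bibitem{dimension} R.~Engelking (1995): \emph{Theory of Dimensions, Finite and Infinite}. Heldermann.

\bibitem{gkn} V.~Gregoriades, T.~Kihara \& K.~M.~Ng: \emph{Turing degrees in Polish spaces and decomposability of Borel functions}. arXiv:1410.1052.

\bibitem{jaynerogers} J.~E.~Jayne \& C.~A.~Rogers (1982): \emph{First level Borel functions and isomorphisms}. Journal de Math\'ematiques Pures et Appliqu\'ees 61, pp.~177--205.

\bibitem{knp} T.~Kihara, K.~M.~Ng \& A.~Pauly: \emph{Enumeration degrees and non-metrizable topology}. arXiv:1904.04107.

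\bibitem{kiharapauly} T.~Kihara \& A.~Pauly (2022): \emph{Point degree spectra of represented spaces}. Forum of Mathematics, Sigma 10.

\bibitem{miller} J.~S.~Miller (2004): \emph{Degrees of unsolvability of continuous functions}. Journal of Symbolic Logic 69, pp.~555--584.

\bibitem{pauly} A.~Pauly (2016): \emph{On the topological aspects of the theory of represented spaces}. Computability 5, pp.~159--180.

\bibitem{synthetic} A.~Pauly \& M.~de Brecht (2013): \emph{Towards Synthetic Descriptive Set Theory: An instantiation with represented spaces}. arXiv:1307.1850.

\bibitem{pol} R.~Pol (1981): \emph{A weakly infinite-dimensional compactum which is not countable-dimensional}. Proceedings of the AMS 82, pp.~634--636.

\bibitem{sierpinski} W.~Sierpi\'nski (1918): \emph{Un th\'eor\`eme sur les continus}. T\^ohoku Mathematical Journal 13, pp.~300--303.

\bibitem{solon} B.~Solon (2006): \emph{Co-total enumeration degrees}. In: Logical Approaches to Computational Barriers (CiE 2006), Springer.

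\bibitem{ziegler} M.~Ziegler (2007): \emph{Revising type-2 computation and degrees of discontinuity}. Electronic Notes in Theoretical Computer Science 167, pp.~255--274.
\end{thebibliography}
\end{document}
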